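# A Short Derivation of Mismatched Estimation Errors Using a Gaussian Change of Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the theorem of Huleihel and Merhav on the mean-square error (MSE) of estimating a random codeword sent over a Gaussian Toeplitz channel, when the receiver assumes a wrong channel matrix. We give a short proof that treats all phases together. One inequality bounds the posterior weights by a Gaussian density, and one integration by parts then gives the MSE in closed form. The critical rates are those of the original theorem. Its printed statement is incorrect in four respects, the most substantial being a missing term in the glassy phase. We give a counterexample for each and prove the corrected theorem for square-summable impulse responses.

## I. Introduction

The posterior distribution of a random code resembles the Gibbs measure of Derrida's random energy model [1], [2]. Merhav, Guo and Shamai [3] used this analogy to find the minimum MSE (MMSE) of a spherical random code in white Gaussian noise. Merhav [4] then obtained the estimator itself as the gradient of a log-partition function.

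Huleihel and Merhav [5] applied the gradient method to the channel
$$Y=AX+N,\tag{1}$$
where $A$ is Toeplitz and the receiver takes it to be another Toeplitz matrix $A'$. Their main result [5, Theorem 2] describes a ferromagnetic, a glassy and a paramagnetic phase. Their derivation divides the frequency axis into bins, estimates volumes of conditional types, applies Varadhan's theorem, solves the resulting constrained optimization problems, and differentiates the solutions phase by phase. We know of no other derivation. The closest later work [6] uses saddle-point integration and concerns decoding rather than estimation.

The proof below needs none of those steps. Outside the ferromagnetic phase, it shows that the MSE per component tends to
$$2P-\frac1{2\pi}\int_0^{2\pi}\frac{2P\operatorname{Re}(H'^*H)+1/\beta}{t+|H'|^2}\,d\omega .$$
Here $P$ is the power, $1/\beta$ is the noise variance, $H$ and $H'$ are the two frequency responses, and $t$ is a scalar determined by the rate.

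The theorem cannot be proved exactly as printed in [5] (all references are to the arXiv version). Four corrections are needed.

1. The paramagnetic filter is miscalculated.
2. The glassy estimator is not asymptotically linear, so its error contains an additional term.
3. The MSE need not vanish at the critical rate itself.
4. Replacing $A'$ by a circulant matrix requires a condition on its smallest singular value. The condition holds in the matched case and in every example of [5].

With these corrections we prove the whole theorem, for the same model and with the same critical rates.

Several ingredients are borrowed. Separating the correct codeword and counting the wrong ones is the approach of [3]–[5]. Estimating volumes with an auxiliary Gaussian law is the backward-channel technique of [7], which [5] applies in each bin. The fractional-power inequality is familiar from Gallager's bound [8]. The limit of the sum of squared weights is classical for the random energy model [2, Ch. 5], and finding overlaps by Gaussian integration by parts is standard in spin-glass theory [9]. Our contribution is to combine these into the bound (13) and the identity (17), which replace the gradient calculation.

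Section II sets up the problem and Section III states the results. Section IV contains the counterexamples. Section V collects the tools, Section VI gives the proof, and Section VII concludes.

## II. Notation Conventions and Problem Formulation

### A. Notation Conventions

We write $\langle F\rangle=\frac1{2\pi}\int_0^{2\pi}F(\omega)\,d\omega$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. A sequence of matrices is *bounded* if its operator norms are bounded for large $n$. For random quantities, limits and the symbols $o(n)$ and $O(n)$ are understood in probability. "W.h.p." means with probability tending to one.

Let $\mu$ be the uniform law on the sphere of radius $\sqrt{nP}$ in $\mathbb R^n$, and let $\Pi(z)=\sqrt{nP}\,z/\|z\|$ be the radial projection onto it. The enclosed ball has volume $\Omega=(2\pi eP)^{n/2}e^{o(n)}$.

### B. Model and Problem Formulation

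Fix $R>0$ and let $M=\lceil e^{nR}\rceil$. The codewords $X_0,\dots,X_{M-1}$ are independent with law $\mu$. By symmetry we assume that $X_0$ is sent in (1). The noise $N\sim\mathcal N(0,I/\beta)$ is independent of the code.

The true matrix is $A=\{h_{i-j}\}$ and the assumed one is $B=A'=\{h'_{i-j}\}$. Both sequences are real and square summable, with Fourier transforms $H$ and $H'$. We leave out the trivial case $H'\equiv0$, where the estimator ignores $Y$ and the MSE per component tends to $P$.

Put $U(x)=\frac12\|Y-Bx\|^2$. The mismatched posterior, its mean and its error are
$$w_i=\frac{e^{-\beta U(X_i)}}{\sum_je^{-\beta U(X_j)}},\qquad \hat X=\sum_iw_iX_i,\qquad \mathrm{mse}=\mathbb E\|X_0-\hat X\|^2.\tag{2}$$
The partition function of the wrong codewords is $Z_e=\sum_{i\ge1}e^{-\beta U(X_i)}$.

## III. Main Results and Discussion

We begin with the matched case, which will follow from the general one.

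**Theorem 1 (Asymptotic MMSE).** Let $A'=A$ and $R_c=\frac12\langle\ln(1+\beta P|H|^2)\rangle$. Then $\mathrm{mse}/n$ tends to $0$ for $R<R_c$, and to $\langle P/(1+\beta P|H|^2)\rangle$ for $R>R_c$.

For the general case, write
$$s=|H'|^2,\qquad S=P|H|^2+1/\beta,\qquad D=D_t=t+s,$$
and consider the power equation
$$\Big\langle\frac1{bD}+\frac{sS}{D^2}\Big\rangle=P.\tag{3}$$
As in [5], let $\gamma_0$ be such that (3) holds at $b=\beta$ and $t=t_0:=\gamma_0/\beta$, with $D>0$ a.e. There is at most one such number. The statement in [5] presupposes that it exists, and so does ours.

Equation (3) is linear in $1/b$. For $t\ge t_0$ it defines a decreasing function $b=b(t)\in(0,\beta]$. Set
$$r(t)=\tfrac12\langle\ln(PbD)\rangle,\qquad \epsilon(t)=\frac12\Big\langle\frac{s}{bD}+\frac{t^2S}{D^2}\Big\rangle,\tag{4}$$
$$\tilde\epsilon=\frac1{2\beta}+\frac P2\langle|H-H'|^2\rangle.\tag{5}$$
Step 1 of the proof shows that $r$ decreases strictly to $0$ and that $\epsilon$ increases strictly. The critical rates are
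$$R_e=r(t_0),\qquad R_d=\beta\big(\epsilon(t_0)-\tilde\epsilon\big),\qquad R_c=R_e+R_d.\tag{6}$$
When $R_d<0$, let $R_g=r(t_g)$, where $\epsilon(t_g)=\tilde\epsilon$. If there is no such $t_g$, let $R_g=0$.

Define $t_R=t_0$ for $R\ge R_e$, and define $t_R$ by $r(t_R)=R$ for $R<R_e$. Finally, let
$$E(t)=2P-\Big\langle\frac{2P\operatorname{Re}(H'^*H)+1/\beta}{D_t}\Big\rangle,\qquad E_p=E(t_0),\qquad E_g=E(t_R).\tag{7}$$

**Theorem 2 (Mismatched MSE).** Let $s_*=\liminf_n\lambda_{\min}(B^TB)$, and assume that
$$t_R+s_*\ge0.\tag{8}$$

a) If $R_d\ge0$, then
$$\lim_{n\to\infty}\frac{\mathrm{mse}}n=\begin{cases}0,&R<R_c,\\E_p,&R>R_c.\end{cases}$$

b) If $R_d<0$, then
$$\lim_{n\to\infty}\frac{\mathrm{mse}}n=\begin{cases}0,&R<R_g,\\E_g,&R_g<R\le R_e,\\E_p,&R>R_e.\end{cases}$$

For $H'=H$ we have $t_0=1/(\beta P)$, $S=PD_{t_0}$ and $\epsilon(t_0)=\tilde\epsilon=1/(2\beta)$. Thus (8) holds, $R_d=0$, and Theorem 1 follows.

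*Remark 1 (The rates).* The multipliers of [5] are $\alpha_1=bt$ and $\alpha_2=2b\epsilon$. With this substitution, its three simultaneous equations become $r=R$, equation (3), and the definition of $\epsilon$ in (4). Its two equations for $R_g$ become (3) and $\epsilon=\tilde\epsilon$, on the branch $\alpha_2>0$. Expanding $t^2/D^2=(1-s/D)^2$ in (6) gives its formula for $R_d$. So the critical rates agree with [5].

*Remark 2 (The errors).* Let $\Xi=H'^*/D$. By (3),
$$E(t)=\Big[P-2P\langle\operatorname{Re}(\Xi H)\rangle+\langle|\Xi|^2S\rangle\Big]+\Big(\frac1b-\frac1\beta\Big)\Big\langle\frac1D\Big\rangle.\tag{9}$$
The bracket is the error of the linear filter $\Xi$. In [5], both $E_p$ and $E_g$ are errors of linear filters. This is right in the paramagnetic phase, where $b=\beta$ and $\Xi=\beta H'^*/(\gamma_0+\beta|H'|^2)$. For $R<R_e$ the last term is positive. A few codewords then carry substantial weight, and their fluctuations around the filter output do not average out.

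*Remark 3 (The condition).* Since $t_R\ge t_0\ge-\operatorname{ess\,inf}s$, condition (8) holds at every rate if $\gamma_0\ge0$ or if $s_*\ge\operatorname{ess\,inf}s$. This covers every $H'$ with $\operatorname{ess\,inf}|H'|=0$ and every real nonnegative $H'$, hence all the examples of [5]. It can fail only if $B$ has outlying singular values below the range of $|H'|$. Such outliers are a known feature of Toeplitz matrices [10], and the circulant approximation misses them.

## IV. Examples

These examples show that each correction is necessary. They are not used in the proof. Throughout, $P=\beta=1$.

*Example 1 (The paramagnetic filter).* Let $H=H'=1$. In the notation of [5], the printed definitions give $\gamma_0=P_a=1$, $\mathbf B=-3/4$, $\mathbf C=-1$, $\vartheta=0$ and $\Xi_1=1$. The printed $E_p$ is therefore $1$. But the MMSE is at most $1/2$, the error of the estimator $Y/2$. Formula (7) gives $1/2$.

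*Example 2 (The glassy phase).* Let $H=1$ and $H'=12$, so that $s_*=144$ and $\tilde\epsilon=61$. From (3) and (4),
$$(b,r,\epsilon)=(\tfrac1{12},\tfrac12\ln2,61)\ \text{ at }t=-120,\qquad (b,r,\epsilon)=(\tfrac12,\ln3,57)\ \text{ at }t=-126.$$
Hence $R_d<0$ and $R_g=\frac12\ln2<\ln3<R_e$. At $R=\ln3$, Theorem 2 gives the error $11/18$, whereas the bracket in (9) is $10/18$.

The printed $E_g$ cannot be right either. It equals $1-2\Xi_2+2\Xi_2^2$, where $\Xi_2$ is obtained by rational operations from $(\epsilon,\alpha_1,\alpha_2)=(57,-63,57)$. The value $11/18$ would require $\Xi_2=\frac12\pm\frac1{\sqrt{18}}$, which is irrational.

The next two examples use the standard cap estimate $\mu\{e^Tx\ge\rho\sqrt n\}=(1-\rho^2)^{n/2}e^{o(n)}$, for a unit vector $e$ and $0<\rho<1$. If $R\le\frac12\ln2$, a union bound gives $X_0^TX_i\le0.8n$ for all $i\ge1$, w.h.p. Then $\|X_0-\hat X\|\ge0.2(1-w_0)\sqrt n$. At these rates, therefore, $\mathrm{mse}=o(n)$ forces $w_0\to1$.

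*Example 3 (The critical rate).* Let $H=H'=1$ and $R=R_c=\frac12\ln2$, where [5] asserts $\mathrm{mse}=o(n)$. If $w_0\to1$, expurgation gives codes of size at least $2^{n/2-1}$ with vanishing maximal error probability. However, by [11, Theorem 54], the largest unit-power code with maximal error probability $1/4$ on this channel has log-size $\frac n2\ln2-c\sqrt n+O(\ln n)$, with $c>0$. So $\mathrm{mse}/n$ does not tend to zero.

*Example 4 (An outlying singular value).* Let $H=e^{-j\omega}$ and $H'=12e^{-j\omega}$. The critical rates are those of Example 2, so [5] asserts $\mathrm{mse}=o(n)$ at $R=0.2<R_g$. Now $A$ is a shift, $s_*=0$, and (8) fails. On the sphere,
$$U(x)=\tfrac12\|Y\|^2-12\,Y^TAx+72(n-x_n^2).$$
By the cap estimate and the symmetry $x\mapsto-x$, the set $\{x_n^2\ge n/4,\ Y^TAx\ge0\}$ has measure $(3/4)^{n/2}e^{o(n)}$. Since $0.2>\frac12\ln\frac43$, it contains a wrong codeword w.h.p. That codeword has $U\le55n+o(n)$, while $U(X_0)=61n+o(n)$. Thus $w_0\to0$, and $\mathrm{mse}/n$ does not tend to zero.

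## V. Proof Outline and Tools

### A. Proof Outline

On the sphere, $e^{-bU}$ is proportional to a Gaussian density. Equation (3) places this Gaussian near the sphere. We show that, up to a factor $e^{o(n)}/M$, its radial projection bounds the weight of every wrong codeword. Events that are exponentially rare under the Gaussian are therefore negligible under the posterior.

This determines the correlation of $\hat X$ with $X_0$. It also determines the posterior variance up to the factor $1-\sum_iw_i^2$, whose mean is found by integrating by parts in the noise.

### B. Background

We use two standard Gaussian facts [9]. First, if $V\sim\mathcal N(m,K)$ and $\varphi$ is 1-Lipschitz, then
$$\operatorname{Var}\varphi(V)\le\|K\|,\qquad\Pr\{|\varphi(V)-\mathbb E\varphi(V)|>a\}\le2e^{-a^2/(2\|K\|)}.\tag{10}$$
Second, if $F:\mathbb R^n\to\mathbb R^n$ is smooth with bounded derivatives, then
$$\mathbb E\,N^TF(N)=\beta^{-1}\,\mathbb E\operatorname{div}F(N).\tag{11}$$

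We also need the usual rules for passing from Toeplitz matrices to frequency integrals. Let $T(\Phi)$ be the $n\times n$ Toeplitz matrix with frequency response $\Phi\in L^2$. A sequence of real matrices $L$ *has symbol* $\Phi$ if $\|L-T(\Phi)\|_F^2=o(n)$. Because $H$ and $H'$ may be unbounded, we verify the rules in Appendix A.

**Lemma 1.** Let $L_1,L_2$ have symbols $\Phi_1,\Phi_2$.

(a) We have $\operatorname{tr}L_1=n\langle\Phi_1\rangle+o(n)$ and
$$\|L_1X_0+L_2N\|^2=n\langle P|\Phi_1|^2+|\Phi_2|^2/\beta\rangle+o(n).$$
Inner products of such vectors follow by polarization.

(b) If $L_1$ and $\Phi_1$ are bounded, then $L_1L_2$ and $L_2L_1$ have symbol $\Phi_1\Phi_2$.

(c) Let $t+s_*>0$, $G=(tI+B^TB)^{-1}$ and $W=GB^T$. Then $G$, $W$, $BW$ and $WB$ are bounded, with bounded symbols $1/D$, $H'^*/D$, $s/D$ and $s/D$. Moreover, $\ln\det G=-n\langle\ln D\rangle+o(n)$.

## VI. Proof of Theorem 2

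We assume here that (8) is strict. Appendix B obtains the case of equality by perturbation.

### Step 1: Monotonicity

Put $v=1/b$, and let a dot denote $d/dt$ for $t>t_0$. Differentiating (3) and using the Cauchy–Schwarz inequality gives
$$\dot v\langle D^{-1}\rangle=v\langle D^{-2}\rangle+2\langle sSD^{-3}\rangle>v\langle D^{-1}\rangle^2.$$
Hence $2\dot r=\langle D^{-1}\rangle-\dot v/v<0$, and
$$2\dot\epsilon=\dot v\langle sD^{-1}\rangle-v\langle sD^{-2}\rangle+2t\langle sSD^{-3}\rangle=\dot v-v\langle D^{-1}\rangle>0.$$
Both functions are continuous at $t_0$ by dominated convergence, since the two terms of (3) are integrable there. As $t\to\infty$, (3) gives $bt\to1/P$. So $r\to0$ and $\epsilon\to\tilde\epsilon+P\langle\operatorname{Re}(H'^*H)\rangle$.

### Step 2: The Gaussian measure

Fix $t\ge t_0$ with $t+s_*>0$, and write $b,r,\epsilon$ for the values at $t$. Given $(X_0,N)$, let $V$ have the density
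$$g(z)\propto\exp\{-bU(z)-bt\|z\|^2/2\}.$$
This is the Gaussian law with mean $m=WY$ and covariance $K=G/b$. By Lemma 1, (3) and (4),
$$\begin{aligned}
\mathbb E_g\|V\|^2&=\|WY\|^2+\operatorname{tr}K=nP+o(n),\\
\mathbb E_gU(V)&=\tfrac12\|(I-BW)Y\|^2+\tfrac1{2b}\operatorname{tr}(BW)=n\epsilon+o(n),\\
-\mathbb E_g\ln g(V)&=\tfrac12\ln\det(2\pi eK)=\ln\Omega-nr+o(n).
\end{aligned}$$
These three relations identify the normalizing constant:
$$\ln\big(\Omega g(z)\big)=nr-b\big(U(z)-n\epsilon\big)-\tfrac{bt}2\big(\|z\|^2-nP\big)+o(n),\tag{12}$$
where the error term does not depend on $z$. Let $f$ be the density of $\Pi(V)$ with respect to $\mu$.

**Lemma 2.**

(a) Uniformly on the sphere, $f(x)\ge\exp\{nr-b(U(x)-n\epsilon)-o(n)\}$.

(b) For each $\delta>0$, w.h.p. $\mu\{U\le n(\epsilon+\delta)\}\ge e^{-n(r+\delta)}$.

*Proof.* (a) In polar coordinates, $f(x)=\Omega\int_0^\infty g(\rho x)\,n\rho^{n-1}d\rho$. The function $q(z)=\frac12(z-m)^TK^{-1}(z-m)$ is convex and nonnegative. Hence $q(\rho x)\le q(x)+q(0)/n$ for $1-1/n\le\rho\le1$. Integrating over this interval gives
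$$f(x)\ge\tfrac12e^{-q(0)/n}\,\Omega g(x).$$
Since $q(0)=\frac b2Y^TBWY=O(n)$, the claim follows from (12).

(b) Let $\mathcal T=\{z:|\|z\|^2-nP|\le n\delta,\ |U(z)-n\epsilon|\le n\delta\}$, with $\delta$ small. The covariances $K$ and $BKB^T=BW/b$ are bounded, so $\|V\|$ and $\|Y-BV\|$ have bounded variances by (10). Thus $\int_{\mathcal T}g\ge\frac12$ w.h.p. By (12),
$$\tfrac12\,e^{-n(r+O(\delta))}\le\frac{\operatorname{Vol}\mathcal T}{\Omega}\le(1+\delta/P)^{n/2}\,\mu(\Pi\mathcal T).$$
The second inequality holds because $\mathcal T$ lies in the cone over $\Pi\mathcal T$, within radius $\sqrt{n(P+\delta)}$.

For $z\in\mathcal T$ we have $\Pi(z)=\rho z$ with $\rho=1+O(\delta)$, and $Y-B\Pi(z)=\rho(Y-Bz)+(1-\rho)Y$. So $U\le n(\epsilon+O(\delta))$ on $\Pi\mathcal T$. Rescaling $\delta$ completes the proof. ∎

### Step 3: The weights and the critical rates

From now on $t=t_R$. Put $\phi=R-r-\beta\epsilon$.

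**Lemma 3.** We have $Z_e=e^{n\phi+o(n)}$ and, uniformly in $i\ge1$,
$$w_i\le e^{o(n)}\,\frac{f(X_i)}M.\tag{13}$$

*Proof.* Take $t_1>t$, so that $r(t_1)<R$, and take $0<\delta<R-r(t_1)$. Given $(X_0,N)$, the number of wrong codewords with $U\le n(\epsilon(t_1)+\delta)$ is binomial. By Lemma 2(b), its mean is w.h.p. at least $(M-1)e^{-n(r(t_1)+\delta)}$, which tends to infinity. By Chebyshev's inequality, the number exceeds half its mean w.h.p. Letting $\delta\downarrow0$ and $t_1\downarrow t$ gives $Z_e\ge e^{n\phi-o(n)}$.

Now let $\theta=b/\beta\le1$. By the definition of $t_R$, either $\theta=1$ or $r=R$. In both cases $\theta(R-r)=R-r$. Lemma 2(a) therefore gives
$$\big(e^{-\beta U(X_i)-n\phi}\big)^\theta=e^{-nR}\,e^{nr-b(U(X_i)-n\epsilon)}\le e^{o(n)}\frac{f(X_i)}M.\tag{14}$$
Sum over $i\ge1$ and use $(\sum a_i)^\theta\le\sum a_i^\theta$. Each $f(X_i)$ has mean one, so Markov's inequality gives $Z_e\le e^{n\phi+o(n)}$.

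Finally, $w_i\le w_i^\theta\le(e^{-\beta U(X_i)}/Z_e)^\theta$. The lower bound on $Z_e$ and (14) yield (13). ∎

By Lemma 1(a), $U(X_0)=n\tilde\epsilon+o(n)$. Hence $w_0=1/(1+e^{n\Delta+o(n)})$, where
$$\Delta=\phi+\beta\tilde\epsilon=\begin{cases}\beta\big(\tilde\epsilon-\epsilon(t_R)\big),&R\le R_e,\\R-R_c,&R\ge R_e.\end{cases}$$
By Step 1, $\Delta$ is continuous and strictly increasing in $R$, and it equals $-R_d$ at $R_e$. So $\Delta$ has the sign of $R-R_c$ if $R_d\ge0$, and the sign of $R-R_g$ if $R_d<0$.

If $\Delta<0$, then $w_0\to1$. Since $\|X_0-\hat X\|^2\le4nP(1-w_0)^2$, we get $\mathrm{mse}/n\to0$. It remains to prove that $\mathrm{mse}/n\to E(t_R)$ when $\Delta>0$, in which case $w_0\to0$.

### Step 4: The posterior mean and covariance

Let $\kappa=\sum_{i\ne j}w_iw_j$. The posterior covariance is
$$\Sigma=\tfrac12\sum_{i\ne j}w_iw_j(X_i-X_j)(X_i-X_j)^T.$$

**Lemma 4.** Suppose that $w_0\to0$, and let $c_0$ be a constant. Let the vector $u$ be a function of $(X_0,N)$ with $\|u\|^2\le c_0n$ w.h.p. Let $C$ be deterministic and positive semidefinite, with $\|C\|\le c_0$. Then
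$$u^T\hat X=u^Tm+o(n),\qquad\operatorname{tr}(C\Sigma)=\kappa\operatorname{tr}(CK)+o(n).\tag{15}$$

*Proof.* Fix $\delta>0$ and define
$$\begin{aligned}
F_1&=\{x:|u^T(x-m)|>\delta n\},\\
F_2&=\Big\{(x_1,x_2):\Big|\|C^{1/2}(x_1-x_2)\|-\sqrt{2\operatorname{tr}(CK)}\Big|>\delta\sqrt n\Big\}.
\end{aligned}$$
Given $(X_0,N)$, let $V_1,V_2$ be independent with density $g$. The three quantities
$$u^TV_1/\sqrt n,\qquad\|C^{1/2}(V_1-V_2)\|,\qquad\|V_k\|$$
have Lipschitz constants bounded in terms of $c_0$. By the variance bound in (10), their means are $u^Tm/\sqrt n$, $\sqrt{2\operatorname{tr}(CK)}+O(1)$ and $\sqrt{nP}+o(\sqrt n)$. Also, projection moves $V_k$ by exactly $|\|V_k\|-\sqrt{nP}|$. The tail bound in (10) therefore gives, w.h.p.,
$$\int_{F_1}f\,d\mu+\iint_{F_2}f(x_1)f(x_2)\,d\mu\,d\mu\le e^{-c\delta^2n/\|K\|},\tag{16}$$
where $c>0$ depends only on $c_0$.

The wrong codewords are independent of each other and of $(X_0,N)$. So (16) also bounds the conditional mean of
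$$\frac1M\sum_{i\ge1}f(X_i)\mathbb 1_{F_1}(X_i)+\frac1{M^2}\sum_{\substack{i,j\ge1\\ i\ne j}}f(X_i)f(X_j)\mathbb 1_{F_2}(X_i,X_j).$$
By Markov's inequality, this sum is exponentially small w.h.p. Together with (13) and $w_0\to0$, this gives
$$\sum_iw_i\mathbb 1_{F_1}(X_i)\to0,\qquad\sum_{i\ne j}w_iw_j\mathbb 1_{F_2}(X_i,X_j)\to0.$$

The quantities $u^T(X_i-m)$ and $\frac12\|C^{1/2}(X_i-X_j)\|^2-\operatorname{tr}(CK)$ are uniformly $O(n)$. Outside $F_1$ and $F_2$, respectively, they are $O(\delta n)$. Sum them with the weights $w_i$ and $w_iw_j$ ($i\ne j$), and let $\delta\downarrow0$. ∎

### Step 5: Integration by parts

For a fixed code, differentiating (2) shows that the Jacobian of $\hat X$ with respect to $Y$ is $\beta\Sigma B^T$. Applying (11) to $F=W^T\hat X$ gives the exact identity
$$\mathbb E\,(WN)^T\hat X=\mathbb E\operatorname{tr}(WB\Sigma).\tag{17}$$
Apply Lemma 4 with $u=WN$ and $C=WB=GB^TB$. By Lemma 1, with $a=\langle s/D^2\rangle>0$,
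$$\frac{(WN)^T\hat X}n=\frac a\beta+o(1),\qquad\frac{\operatorname{tr}(WB\Sigma)}n=\frac{\kappa a}b+o(1).$$
Both variables are bounded in $L^2$, so we may take expectations. Then (17) yields
$$\mathbb E\kappa\to b/\beta.$$

All codewords lie on the sphere, so $\|\hat X\|^2=nP-\operatorname{tr}\Sigma$. Lemma 4 with $u=X_0$ and $C=I$, followed by Lemma 1, gives
$$\begin{aligned}
\frac{\|X_0-\hat X\|^2}n&=2P-\frac{2X_0^T\hat X}n-\frac{\operatorname{tr}\Sigma}n\\
&=2P-2P\Big\langle\frac{\operatorname{Re}(H'^*H)}D\Big\rangle-\frac\kappa b\Big\langle\frac1D\Big\rangle+o(1).
\end{aligned}\tag{18}$$
The left side is at most $4P$, and $0\le\kappa\le1$. Taking expectations gives $\mathrm{mse}/n\to E(t_R)$, which proves Theorem 2. ∎

## VII. Conclusion

The glassy and paramagnetic phases admit a single proof, because $(b/\beta)(R-r)=R-r$ holds in both. The resulting bound on the weights locates the phase transitions and controls the first two posterior moments. Integration by parts gives the remaining quantity, $\mathbb E\sum_iw_i^2\to1-b/\beta$, which accounts for the additional glassy term. We have not determined the MSE exactly at the ferromagnetic threshold or when (8) fails. Examples 3 and 4 show that the statement of [5] is false in general in both situations.

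## Appendix A: Proof of Lemma 1

We use three elementary facts: $\|T(\Phi)\|\le\|\Phi\|_\infty$; $\operatorname{tr}T(\Phi)=n\langle\Phi\rangle$; and $\|T(\Phi)\|_F^2/n$ increases to $\langle|\Phi|^2\rangle$, by Parseval's identity. Below, $p_k$ is a trigonometric polynomial arbitrarily close to $\Phi_k$ in $L^2$.

(a) The trace formula follows from $|\operatorname{tr}L|\le\sqrt n\|L\|_F$. Next, $\|L_k\|\le\|p_k\|_\infty+\|L_k-T(p_k)\|_F$ shows that $\|L_k\|=o(\sqrt n)$.

Write $X_0=\Pi(\xi)$ with $\xi\sim\mathcal N(0,PI)$. Then $X_0$ is $\xi$ times a scalar tending to one, so we may replace it by $\xi$. The Gaussian vector $L_1\xi+L_2N$ has a covariance $\Gamma$ with $\|\Gamma\|=o(n)$ and
$$\operatorname{tr}\Gamma=n\langle P|\Phi_1|^2+|\Phi_2|^2/\beta\rangle+o(n).$$
Its squared norm has mean $\operatorname{tr}\Gamma$ and variance $2\operatorname{tr}\Gamma^2=o(n^2)$.

(b) Measure errors in the norm $\|\cdot\|_F/\sqrt n$. Since $L_1$ and $\Phi_1$ are bounded, replacing $(L_2,\Phi_2)$ by $(T(p_2),p_2)$ costs arbitrarily little. With $p_2$ fixed, so does replacing $(L_1,\Phi_1)$ by $(T(p_1),p_1)$. Finally, $T(p_1)T(p_2)-T(p_1p_2)$ has a bounded number of nonzero entries, all bounded. The other order is identical.

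(c) We use Szegő's theorem for singular values, which is valid for integrable symbols [12]. It states that the singular values $\sigma_k$ of $B$ satisfy $\frac1n\sum_kF(\sigma_k)\to\langle F(|H'|)\rangle$ for every continuous, compactly supported $F$.

In particular $s\ge s_*$ a.e. Hence $D$ and, for large $n$, all the numbers $t+\sigma_k^2$ are bounded away from zero. This gives the boundedness claims. It also gives the determinant, because $\frac1n\sum_k\sigma_k^2\le\langle s\rangle$ controls the tail of the logarithm.

Write $\approx$ for equality up to $o(\sqrt n)$ in Frobenius norm. By (b),
$$I\approx tT(1/D)+B^TT(H'/D),\qquad T(H'/D)\approx BT(1/D).$$
Since $G$ and $W$ are bounded,
$$G\approx tG\,T(1/D)+W\,T(H'/D)\approx(tG+WB)\,T(1/D)=T(1/D).$$
The other symbols follow from (b). ∎

## Appendix B: Equality in (8)

Suppose that $t_R+s_*=0$. The lower bound on $Z_e$ used only $t_1>t_R$, so it still holds. Keep $b,r,\epsilon,\phi$ at their values at $t_R$, but build $G,W,m,K,g,f$ from $\tau=t_R+\eta$, with $0<\eta<1$. Then $\|K\|\le2/(b\eta)$ for large $n$.

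Let $P_\tau,r_\tau,\epsilon_\tau$ be the integrals in (3) and (4), evaluated at $(\tau,b)$. They tend to $P,r,\epsilon$ as $\eta\downarrow0$. On the sphere, the derivation of (12) now gives $\ln(\Omega g(x))=nJ(\tau)-bU(x)+o(n)$, where
$$J(\tau)=r_\tau+b\epsilon_\tau+\tfrac{b\tau}2(P_\tau-P)=\tfrac12\big\langle\ln(PbD_\tau)+1+b\tau(S/D_\tau-P)\big\rangle.$$
Since $\dot J(\tau)=\frac b2(P_\tau-P)\to0$, we have $\zeta:=|J(\tau)-r-b\epsilon|=o(\eta)$.

Thus (14) holds with an extra factor $e^{n\zeta}$. Letting $\eta\downarrow0$ recovers $Z_e=e^{n\phi+o(n)}$, and hence the thresholds. The bound (13) holds with the same extra factor.

Given $\delta$, take $\eta$ so small that $|P_\tau-P|$ is negligible compared with $\delta$, which preserves (16), and that $2\zeta<c\delta^2b\eta/2$. The decay in (16) then outweighs the extra factors. So (15) holds w.h.p. with errors $O(\delta n)$. The constants do not depend on $\eta$, because $\operatorname{tr}K\le nP+o(n)$.

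In (17), replace $W$ by the corresponding matrix built from $t_R+1$, so that $c_0$ does not depend on $\eta$. The constant $a$ becomes $\langle s/(D_{t_R+1}D_\tau)\rangle$, which is bounded away from zero. Step 5 then gives $\mathbb E\kappa=b/\beta+O(\delta)$ and $\mathrm{mse}/n=E(\tau)+O(\delta)$ for large $n$. Finally, $E(\tau)\to E(t_R)$ by (3) and dominated convergence. Let $\eta\downarrow0$ and then $\delta\downarrow0$. ∎

## References

[1] B. Derrida, "Random-energy model: An exactly solvable model of disordered systems," *Phys. Rev. B*, vol. 24, pp. 2613–2626, 1981.

[2] M. Mézard and A. Montanari, *Information, Physics, and Computation*. Oxford University Press, 2009.

[3] N. Merhav, D. Guo, and S. Shamai, "Statistical physics of signal estimation in Gaussian noise: Theory and examples of phase transitions," arXiv:0812.4889.

[4] N. Merhav, "Optimum estimation via gradients of partition functions and information measures: A statistical-mechanical perspective," arXiv:0911.3213.

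[5] W. Huleihel and N. Merhav, "Analysis of mismatched estimation errors using gradients of partition functions," arXiv:1306.0094. Journal version: *IEEE Trans. Inf. Theory*, vol. 60, no. 4, pp. 2190–2216, 2014.

[6] W. Huleihel, S. Salamatian, N. Merhav, and M. Médard, "Gaussian intersymbol interference channels with mismatch," arXiv:1706.05883.

[7] N. Merhav, "Universal decoding for memoryless Gaussian channels with a deterministic interference," *IEEE Trans. Inf. Theory*, vol. 39, no. 4, pp. 1261–1269, 1993.

[8] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[9] M. Talagrand, *Mean Field Models for Spin Glasses*, vol. I. Springer, 2011. For the constants in (10), see S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford University Press, 2013, Chs. 3 and 5.

[10] A. Böttcher, "On the approximation numbers of large Toeplitz matrices," *Doc. Math.*, vol. 2, pp. 1–29, 1997.

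[11] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, no. 5, pp. 2307–2359, 2010.

[12] N. L. Zamarashkin and E. E. Tyrtyshnikov, "Distribution of eigenvalues and singular values of Toeplitz matrices under weakened conditions on the generating function," *Sb. Math.*, vol. 188, no. 8, pp. 1191–1201, 1997.
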